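\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
\bf REAL HYPERSURFACES NOT EMBEDDABLE\\ INTO COMPACT REAL-ALGEBRAIC SETS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that an open piece of a connected minimal real-analytic hypersurface $M$ maps nontrivially into a compact real-algebraic set with holomorphic supporting functions. We show that $M$ then has a weak supporting function at every point. This strengthens a theorem of Huang and Zaitsev and frees it from the algebraicity of $M$. For compact real-algebraic $M$ we obtain a necessary and sufficient condition, if $M\subset\C^2$ or if the target is a hypersurface. We also determine all rigid polynomial hypersurfaces that map nontrivially into some compact real-algebraic set. The Kohn--Nirenberg hypersurface is not among them.
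\end{abstract}

\section{Introduction}

We are concerned with the following problem:

\smallskip
{\em Which real hypersurfaces have an open piece that can be sent by a nonconstant holomorphic map into a compact real-algebraic subset of some $\C^N$? What changes if this subset is required to have holomorphic supporting functions?}
\smallskip

Hypersurfaces are smooth and real-analytic. The source hypersurface $M$ lies in a complex manifold of dimension $n\ge2$, and it is {\em minimal} if it contains no germ of a complex hypersurface. A set $M'\subset\C^N$ is {\em real-algebraic} if near each of its points it is the zero set of a real polynomial. By a theorem of Diederich and Forn\ae ss \cite{DF2}, a compact real-analytic subset of $\C^N$ contains no complex curve. We use this fact throughout.

The problem was first studied for spheres. Forstneri\v c \cite{Fo} and Faran \cite{Fa} found strongly pseudoconvex real-analytic hypersurfaces that do not embed into any sphere. On the other hand, Webster \cite{We} had embedded every Levi-nondegenerate real-algebraic hypersurface into a hyperquadric. Ebenfelt and Son \cite{ES} and Huang and Zaitsev \cite{HZ} gave algebraic examples that do not map into any compact strongly pseudoconvex real-algebraic hypersurface. Building on \cite{HLX}, Huang and Xiao \cite{HX} showed that even a compact strongly pseudoconvex real-algebraic hypersurface need not map into a sphere.

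The result closest to ours is \cite[Theorem 3.6]{HZ}. Let $M$ be a connected minimal real-algebraic hypersurface with the Kohn--Nirenberg property at one point, and let $M'$ be a compact real-algebraic set with a supporting function at every point (see Definition~\ref{def}). That theorem says that every holomorphic map sending an open piece of $M$ into $M'$ is constant. We improve it in two directions.

The first concerns the source. In Theorem~\ref{main} we let $M$ be merely real-analytic, and we prove that a nonconstant map forces $M$ to have a weak supporting function at every point. This excludes the Kohn--Nirenberg property. If $n=2$, or if $M'$ is a hypersurface and $M$ contains no complex curve, then $M$ has supporting functions in the same strict sense as $M'$. For compact real-algebraic $M$ this conclusion is also sufficient, so it cannot be improved (Corollary~\ref{iff}).

The second concerns the target. The supporting functions of $M'$ cannot be dispensed with in general, because compact real-algebraic hypersurfaces can have Kohn--Nirenberg points. For the original hypersurface of Kohn and Nirenberg \cite{KN}, however, they can. More generally, write a rigid polynomial hypersurface in $\C^n$ as
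$$\Im w=P(z,\bar z)=\sum_j\pm|g_j(z)|^2,$$
with linearly independent polynomials $g_j$ vanishing at $0$. Theorem~\ref{rigid} says that an open piece of it maps nontrivially into some compact real-algebraic set if and only if
$$|P|\ge\delta\sum_j|g_j|^2-C\qquad\text{for some }\delta,C>0.$$
In particular, for $0<l<k$ and every real $c\ne0$, the hypersurface $\Im w=|z|^{2k}+c\Re(z^l\bar z^{2k-l})$ has only constant local maps into compact real-algebraic sets. In \cite{HZ} this was shown for $2<|c|<k^2/(l(2k-l))$ and for targets with supporting functions.

Two ideas come from \cite{HZ}: the mapping equation is invariant under monodromy, and a supporting function can be summed over the branches of a map. To treat a non-algebraic source we need to continue the map as a finite correspondence. For hypersurface targets such a continuation was stated by Shafikov and Verma \cite{SV}, but Ivashkovich \cite{Iv} pointed out that their proof gives only a meromorphic extension. We therefore prove what we need in full, using the double reflection of \cite{Za,SV} and the Segre sets of \cite{BER}. The obstruction for rigid hypersurfaces is of a different kind: it is a complex line at infinity.

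The last section lists what we have not been able to decide.

\section{Hypersurfaces not embeddable into sets with supporting functions}

\begin{Def}\label{def}
A {\em supporting function} of a set $E$ at $q\in E$ is a holomorphic germ $h$ at $q$ with $h(q)=0$ and $\Im h<0$ on $E\setminus\{q\}$. A {\em weak supporting function} of a hypersurface $M$ at $q$ is a holomorphic germ $h\not\equiv0$ with $h(q)=0$ and $\Im h\le0$ on $M$. As in \cite{HZ}, $M$ has the {\em Kohn--Nirenberg property} at $q$ if every complex hypersurface through $q$ has smooth points, arbitrarily close to $q$, at which it meets $M$ transversally.
\end{Def}

\begin{Thm}\label{main}
Let $M$ be a connected minimal real-analytic hypersurface in a complex manifold of dimension $n\ge2$. Let $M'\subset\C^N$ be a compact real-algebraic set with a supporting function at every point. Suppose that a nonconstant holomorphic germ sends an open piece of $M$ into $M'$. Then:
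\begin{enumerate}
\item[(i)] $M$ has a weak supporting function at every point. In particular, $M$ is pseudoconvex and has the Kohn--Nirenberg property at no point.
\item[(ii)] If $n=2$, or if $M'$ is a hypersurface and $M$ contains no complex curve, then $M$ has a supporting function at every point.
\end{enumerate}
\end{Thm}

Here pseudoconvex means that near each point some defining function has positive semidefinite Levi form. When $M$ is itself compact and real-algebraic, it contains no complex curve, and the identity map provides a converse.

\begin{Cor}\label{iff}
For a compact connected real-algebraic hypersurface $M\subset\C^n$, the following are equivalent:
\begin{enumerate}
\item $M$ has a supporting function at every point.
\item A nonconstant holomorphic germ sends an open piece of $M$ into a compact real-algebraic hypersurface that has a supporting function at every point.
\end{enumerate}
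For $n=2$ the target in (2) may be any compact real-algebraic set with this property.
\end{Cor}

\begin{Exa}
For $|c|<16/7$ and small $\epsilon>0$, let $M_c\subset\C^2$ be the zero set of
$$\rho=\epsilon\bigl(|z(w-1)|^2+P\bigr)+|w|^2+|z|^{10}-1,\qquad P=|z|^8+c|z|^2\Re z^6.$$
This compact hypersurface is strongly pseudoconvex away from $p_0=(0,1)$. It was shown in \cite{HZ} to be non-embeddable for $|c|>2$. We claim that it satisfies the conditions of Corollary~\ref{iff} exactly when $|c|\le1$.

If $|c|\le1$, then $P\ge0$ and $i(w-1)$ is a supporting function at $p_0$. Conversely, let $h$ be a supporting function at $p_0$. By \eqref{graph} below, $\{h=0\}$ is a graph $w=1+\chi(z)$ along which $\rho$ does not change sign. Hence $\chi=az^8+O(z^9)$, and $\epsilon P+2\Re(az^8)$ does not change sign. Averaging over the rotations of $z$ by cube roots of unity shows that $P$ does not change sign. Thus $|c|\le1$. See \cite{Ko} for supporting functions of such models.
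\end{Exa}

We prepare the proof of Theorem~\ref{main} in three steps. We use the theorem of Tr\'epreau \cite{Tr} and Tumanov \cite{Tu}: if $M$ is minimal at $q$, then the analytic discs attached to $M$ inside any given neighborhood of $q$ cover one side of $M$ near $q$.

\subsection{Weak supporting functions}

\begin{Lem}\label{weak}
Let $M$ be a minimal real-analytic hypersurface.
\begin{enumerate}
\item If $h$ is a weak supporting function at $q$, then $dh(q)\ne0$, and $M$ does not have the Kohn--Nirenberg property at $q$.
\item If $M$ has a weak supporting function at every point, then $M$ is pseudoconvex.
\item If $n=2$ and $M$ has a weak supporting function at $q$, then it has a supporting function at $q$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By the maximum principle on attached discs, $\Im h\le0$ on one side of $M$. The Hopf lemma gives $dh(q)\ne0$. In coordinates $z=(z',z_n)$ centered at $q$ with $z_n=h$, the equation of $M$ is therefore
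\begin{equation}\label{graph}
\Im z_n+\phi(z',\bar z',\Re z_n)=0,\qquad \phi\ge0,\quad\phi(0)=0.
\end{equation}
At a point of $M\cap\{z_n=0\}$ we have $\phi=0$, hence $d\phi=0$. So $\{z_n=0\}$ is nowhere transversal to $M$.

(2) By \eqref{graph}, the Levi form is semidefinite at each point. Let $L$ be its matrix in a real-analytic frame over a connected open set, so that $|L_{ij}|\le|\operatorname{tr}L|$. Suppose that $\operatorname{tr}L$ takes both signs. Then it vanishes to an exact odd order $k$ along some piece of a real-analytic hypersurface $\{s=0\}$ of $M$. There $L=s^kL_1$ with $L_1\ne0$.

Since $\{s=0\}$ is not a complex hypersurface, we can find a point $q$ on it and a complex tangent vector $v$ at $q$ with $L_1(v,\bar v)\ne0$ and $ds|_{\C v}\ne0$. Choose coordinates \eqref{graph} at $q$ with $v=\partial/\partial z_1$, and intersect $M$ with the $(z_1,z_n)$-plane. Restrict the Levi form of this slice to $\Re z_n=0$. The result is a function of $z_1$ that vanishes to order exactly $k$ at $0$. Up to a nonvanishing factor, it also equals $\phi_{z_1\bar z_1}+O(|\phi_{z_1}|)$. But the restriction of $\phi\ge0$ either vanishes identically or begins with a nonharmonic homogeneous polynomial of even degree. So the order is infinite or even, a contradiction.

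(3) Let $q=0$. Replacing $h$ by $h/(1+ih)$, we may assume that $\Im h$ vanishes on $M$ only along $E=M\cap\{h=0\}$. By minimality, $\dim_{\mathbb R}E\le1$. So $E\setminus\{0\}$ consists, near $0$, of finitely many arcs with unit tangent vectors $v_j$ at $0$. The \L ojasiewicz inequality gives $\delta,s>0$ with $-\Im h\ge\delta\operatorname{dist}(z,E)^s$ on $M$.

Take a linear function $\lambda$ with all $\lambda(v_j)\ne0$. By Dirichlet's approximation theorem, there is an integer $m>s$ such that all $v_j$ lie in the open cone $V=\{\Re\lambda^m>0\}$. On $M\cap V$ we have $\Im(h-i\lambda^m)<0$. On $M\setminus V$, near $0$, we have $\operatorname{dist}(z,E)\ge\delta'|z|$, so the same inequality holds for $z\ne0$ because $m>s$.
\end{proof}

\subsection{Continuation of the map}

Near a point $q\in M$ we use normal coordinates \cite{BER}. Thus $q=0$, and if $\rho$ is a defining function of $M$, the complexification $\MM=\{\rho(z,\zeta)=0\}$ is given by either of the equations
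\begin{equation}\label{normal}
z_n=\Theta(z',\zeta),\qquad \zeta_n=\bar\Theta(\zeta',z),
\end{equation}
where $\Theta(0,\zeta',\zeta_n)=\Theta(z',0,\zeta_n)=\zeta_n$. Minimality at $q$ means that $\Theta(z',\zeta',0)\not\equiv0$. The Segre variety of $w$ is $Q_w=\{z:(z,\bar w)\in\MM\}$.

\begin{Lem}\label{algebroid}
Let $M$ be minimal at $q$. Then $q$ has a connected neighborhood $U$ with the following property. Let $F$ be a holomorphic germ at $p\in M\cap U$ sending $M$ into a compact real-algebraic set $M'$. Then each component of $F$ satisfies a nontrivial polynomial equation with coefficients holomorphic in $U$. If $\Theta$ is a polynomial, then $F$ is algebraic.
\end{Lem}

The last assertion is known from \cite{Za,CMS}.

\begin{proof}
{\em Choice of $U$.} Put $\sigma(t,\zeta)=(t,\Theta(t,\zeta))$ and $\bar\sigma(t,z)=(t,\bar\Theta(t,z))$. For $(x_0,t_1,\dots,t_5)$ in a small polydisc $D\subset\C^n\times(\C^{n-1})^5$ about $0$, define
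$$x_j=\sigma(t_j,x_{j-1})\quad(j=1,3,5),\qquad x_j=\bar\sigma(t_j,x_{j-1})\quad(j=2,4).$$
Each $x_j\colon D\to\C^n$ is a submersion. The equivalence of the equations \eqref{normal} gives
\begin{equation}\label{return}
x_5=x_1\quad\text{whenever } t_4=t_2,\ t_5=t_1.
\end{equation}
For $p\in M$ let $o_p=(\bar p,p',\bar p',p',\bar p',p')$. At $o_p$ the points $x_j$ are alternately $\bar p$ and $p$.

Write $t=(t_2,\dots,t_5)$. For $x_0=0$ and $t_1=t_5=0$, the last component of $x_5$ is $\bar\Theta(t_4,t_3,\Theta(t_3,t_2,0))$. By minimality, its derivative in $t_2$ is nonzero at some point $t=(a,b,a,0)$. Since $x_5'=t_5$, the map $t\mapsto x_5$ has rank $n$ there. Choose a linear map $y(t)$ such that $(x_0,t_1,x_5,y)$ maps a neighborhood $D_1\subset D$ of $(0,0,a,b,a,0)$ biholomorphically onto a polydisc. Let $U$ be a neighborhood of $0$ in the $x_5$-factor of this polydisc, so small that
$$o_p\in D,\qquad(\bar p,p',a,b,a,p')\in D_1\qquad\text{for all }p\in M\cap U.$$

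{\em Algebraic dependence.} Now let $F$ and $p$ be given. We are free to replace $p$ by a nearby point of $M$. Let the real polynomial $R$ define $M'$ near $F(p)$. Write $R(Z,\bar W)=B(\nu(Z),\ov{\nu(W)})$, where $\nu$ is a vector of monomials and $B$ is bilinear, and put $f=\nu\circ F$. Then $B(f(z),\bar f(\zeta))=0$ on $\MM$ near $(p,\bar p)$. For such $(z,\zeta)$, set
$$e_\alpha(z,\zeta)=\partial_\tau^\alpha f(\sigma(\tau,\zeta))\big|_{\tau=z'},\qquad
\bar e_\alpha(\zeta,z)=\partial_\tau^\alpha\bar f(\bar\sigma(\tau,z))\big|_{\tau=\zeta'}.$$
Differentiation gives $B(f(z),\bar e_\alpha(\zeta,z))=0$. The span $E_\zeta$ of all $e_\alpha(z,\zeta)$ is the span of the values of $f(\sigma(\cdot,\zeta))$. So it depends only on $\zeta$, and it contains $f(z)$. After moving $p$, we may assume that its dimension $m$ is constant near $\bar p$. Choose a basis $e_{\alpha_1},\dots,e_{\alpha_m}$.

For $j=3,5$ consider the following polynomial equations for $Z\in\C^N$, whose coefficients are holomorphic germs at $o_p$:
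\begin{equation}\label{system}
\begin{gathered}
\nu(Z)\wedge e_{\alpha_1}(x_{j-2},x_{j-1})\wedge\dots\wedge e_{\alpha_m}(x_{j-2},x_{j-1})=0,\\
B\bigl(\nu(Z),\bar e_{\alpha_i}(x_{j-1},x_j)\bigr)=0,\qquad i=1,\dots,m.
\end{gathered}
\end{equation}
They are satisfied by $Z=F(x_j)$. At $o_p$ they say that $\nu(Z)\in E_{\bar p}$ and $B(\nu(Z),\ov{E_{\bar p}})=0$, which implies $R(Z,\bar Z)=0$. As $M'$ contains no complex curve, $F(p)$ is an isolated solution at $o_p$.

Let $\kappa$ be the vector of coefficients of \eqref{system}. The Zariski closures of the images of $(\kappa,F(x_j))$ and of $\kappa$ are irreducible. The first projects dominantly to the second, and one fiber has an isolated point. Hence they have equal dimension, so $F(x_j)$ is algebraic over $\C(\kappa)$. The conjugate argument applies to $\bar F(x_j)$ for $j=2,4$.

We work in the field of meromorphic germs at $o_p$. Let $K$ be the quotient field of $\mathcal O(D)$. Let $J_j$ consist of the components of all $(\partial^\alpha F)(x_j)$ for odd $j$, and of all $(\partial^\alpha\bar F)(x_j)$ for even $j$. The field $K(J_{j-2},J_{j-1})$ contains $\kappa$. It is stable under differentiation, and hence so is its relative algebraic closure. Since $x_j$ is a submersion, the chain rule shows that all of $J_j$ is algebraic over this field, for $j=2,\dots,5$. Therefore $F(x_5)$ is algebraic over $K(J_0,J_1)$.

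{\em Descent to $U$.} A component $F_\mu$ thus satisfies
\begin{equation}\label{relation}
\sum_i a_i\,F_\mu(x_5)^i=0,\qquad a_i\in\mathcal O(D)[J_0,J_1]\ \text{ not all zero}.
\end{equation}
The elements of $J_0$ and $J_1$ depend only on $(x_0,t_1)$, and the points $(\bar p,p')$ with $p\in M$ form a maximally totally real submanifold in these variables. After moving $p$ again, we can therefore set $(x_0,t_1)=(\bar p,p')$ and keep \eqref{relation} nontrivial. The $a_i$ become holomorphic functions on the whole polydisc of the variable $t$.

By \eqref{return}, $x_5=p$ on the connected set $\{t_4=t_2,\ t_5=p'\}$. So $F_\mu(x_5)$ is holomorphic near this set, and \eqref{relation} persists along it up to the point $(a,b,a,p')$. There we use $(x_5,y)$ as coordinates and fix a generic nearby value of $y$. This gives the required equation over $\mathcal O(U)$.

If $\Theta$ is a polynomial, we may use polynomials in place of $\mathcal O(D)$. The final coefficients are then algebraic functions, and so is $F$.
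\end{proof}

The next lemma is a form of the monodromy invariance in \cite[Proposition 3.10]{HZ}. We write $\ov Y$ for the conjugate of a complex space $Y$.

\begin{Lem}\label{irreducible}
Let $M$ be minimal at $0$, let $U$ be the germ $(\C^n,0)$, and let $\pi\colon Y\to U$ be a finite surjective map from a normal germ. Then the germ
$$\MM_Y=\{(x,\bar y)\in Y\times\ov Y:\rho(\pi(x),\ov{\pi(y)})=0\}$$
is irreducible.
\end{Lem}

\begin{proof}
We use only the following three facts about the projections $\mathrm{pr}_1\colon\MM\to U$ and $\mathrm{pr}_2\colon\MM\to\ov U$.
\begin{enumerate}
\item[(a)] Each is a product projection with smooth connected fiber.
\item[(b)] No irreducible complex hypersurfaces $S_1,S_2\subset U$ satisfy $\mathrm{pr}_1^{-1}(S_1)=\mathrm{pr}_2^{-1}(\ov{S_2})$.
\item[(c)] The complement in $U$ of an analytic set of codimension at least $2$ is simply connected.
\end{enumerate}
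Only (b) needs proof. Equality there would give $S_1=S_2=Q_0$, and then $Q_w=Q_0$ for every $w\in Q_0$. So $w\in Q_w$ for these $w$. This means that $Q_0\subset M$, contrary to minimality.

Passing to the Galois closure, we may assume that $U=Y/G$ for a finite group $G$ acting faithfully. Since $\MM_Y/(G\times G)=\MM$, the group $G\times G$ permutes the components of $\MM_Y$ transitively. Let $Z_0$ be one of them. By (a), the space $Y\times_U\MM$ is normal and irreducible. So the finite map $Z_0\to Y\times_U\MM$ is surjective.

Suppose that $g\in G$ fixes an irreducible hypersurface $T\subset Y$ pointwise. By (b) and this surjectivity, $Z_0$ contains a point $(x,\bar y)$ with $x\in T$ and with $\pi(y)$ outside the branch locus. Near this point $\MM_Y$ is isomorphic to $Y\times_U\MM$, so $Z_0$ is the only component through it. As $(g,1)$ fixes the point, it preserves $Z_0$.

Such elements $g$ generate a normal subgroup $G_0$, and $Y/G_0\to U$ is unramified outside a set of codimension $2$. By (c), $G_0=G$. Hence $G\times1$ preserves $Z_0$, and by symmetry so does $1\times G$. Thus $\MM_Y=Z_0$.
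\end{proof}

\begin{Pro}\label{extension}
Let $M$ be a connected minimal real-analytic hypersurface, and let a nonconstant holomorphic germ $F$ send an open piece of $M$ into a compact real-algebraic set $M'\subset\C^N$. Then for every $q\in M$ there are a normal germ $(Y,y_0)$, a finite surjective map $\pi\colon(Y,y_0)\to(\C^n,q)$ and a nonconstant holomorphic map $\Phi\colon(Y,y_0)\to\C^N$ with the following properties. The point $q'=\Phi(y_0)$ lies in $M'$, and for every real-analytic germ $r$ at $q'$ vanishing on $M'$,
\begin{equation}\label{factor}
r(\Phi(x),\ov{\Phi(y)})=u(x,\bar y)\,\rho(\pi(x),\ov{\pi(y)})
\end{equation}
with $u$ holomorphic. In particular, $\Phi(\pi^{-1}(M))\subset M'$.
\end{Pro}

\begin{proof}
By a continuation we mean a germ obtained from $F$ by holomorphic continuation along a path in $M$. Since $M'$ is closed and real-analytic, every continuation sends $M$ into $M'$. Let $M_0\subset M$ be the set of points carrying a continuation, and let $q$ lie in its closure. Take $U$ as in Lemma~\ref{algebroid}, with $M\cap U$ connected, and take a continuation $F_1$ at a point of $M\cap U$.

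The leading coefficients and discriminants of the equations for $F_1$ give a function $\beta\in\mathcal O(U)$, $\beta\not\equiv0$, with two properties: $\beta F_1$ is integral over $\mathcal O(U)$, and $F_1$ continues along all paths in $\{\beta\ne0\}$. By minimality, $M\cap\{\beta=0\}$ has codimension at least $2$ in $M$. Its complement in $M\cap U$ is thus connected and dense, and so it lies in $M_0$. Hence the closure of $M_0$ is open, and it equals $M$. So $q$ may be any point of $M$.

The graph of $\beta F_1$ lies in an irreducible $n$-dimensional analytic subset of $U\times\C^N$ that is finite over $U$. Let $\pi\colon Y\to U$ be its normalization. Then $F_1$ defines a nonconstant meromorphic map $\Phi$ on $Y$, and $(\beta\circ\pi)\Phi$ is holomorphic. Choose points $y_j\in Y$ over $M\cap\{\beta\ne0\}$ with $\pi(y_j)\to q$, such that the branch of $\Phi\circ\pi^{-1}$ given by $y_j$ is a continuation. For a subsequence, $y_j\to y_0\in Y$ and $\Phi(y_j)\to q'\in M'$. Replace $Y$ by its germ at $y_0$.

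We claim that $\Phi$ is holomorphic at $y_0$. Let the polynomial $R$ define $M'$ near $q'$. For large $j$, the identity
\begin{equation}\label{R}
R(\Phi(x),\ov{\Phi(y)})=0
\end{equation}
holds on $\MM_Y$ near $(y_j,\bar y_j)$. We clear denominators and apply Lemma~\ref{irreducible}. It follows that \eqref{R} holds at all points of the germ $\MM_Y$ where $\beta(\pi(x))\beta(\pi(y))\ne0$.

Let $\Gamma\subset Y\times\PP^N$ be the closure of the graph of $\Phi$. Let $\MM_\Gamma\subset\Gamma\times\ov\Gamma$ be the preimage of $\MM$. It is defined by one equation, so it has pure dimension $2n-1$. Suppose that $\beta(\pi(x))$ vanishes on a local component of $\MM_\Gamma$. By dimension, this component has the form $T\times\ov{\Gamma_1}$, where $\Gamma_1$ is a local component of $\Gamma$. Then $\rho(z,\cdot)$ vanishes on an open set for some $z$, which is impossible. The same holds for $\beta(\pi(y))$. By continuity, $R(Z,\bar W)=0$ at every point of $\MM_\Gamma$ given by a pair $(x,Z),(y,W)\in\Gamma$ with $Z,W\in\C^N$.

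Take $x=y=y_0$ and $W=Z$. We see that the fiber of $\Gamma$ over $y_0$ is contained in $M'$ near $q'$. Hence $q'$ is an isolated point of this fiber. The fiber is connected, because $Y$ is normal and $\Gamma\to Y$ is a proper modification. So it equals $\{q'\}$. Thus $\Phi$ is bounded near $y_0$, and the claim follows from normality.

Now the left side of \eqref{factor} is holomorphic. It vanishes on $\MM_Y$ near the points $(y_j,\bar y_j)$, and hence on all of $\MM_Y$. At those points $\rho(\pi(x),\ov{\pi(y)})$ vanishes to first order. Since $\MM_Y$ is irreducible and $Y\times\ov Y$ is normal, the quotient $u$ is holomorphic.
\end{proof}

\subsection{Transversality}

For single-valued maps into a hypersurface with a plurisubharmonic defining function, the next statement is the usual Hopf lemma; see \cite{ES}. Here the map may branch, and such a defining function need not exist. The exponential weight in the proof is a device from \cite{DF1}.

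\begin{Lem}\label{transversal}
In Proposition~\ref{extension}, suppose that $M'$ is a pseudoconvex hypersurface near $q'$, with defining function $r$. Then $u(y_0,\bar y_0)\ne0$.
\end{Lem}

\begin{proof}
Let $q=0$ and $q'=0$. Choose the sign of $r$ so that its Levi form is nonnegative. Comparing with the nearest point of $M'$, we find that the complex Hessian $\mathcal L_r$ satisfies
\begin{equation}\label{levi}
\mathcal L_r(\xi)\ge-C\bigl(|r||\xi|^2+|\xi||\partial r(\xi)|\bigr),\qquad\xi\in\C^N,
\end{equation}
in a full neighborhood of $0$. Put $\psi=\max(r,0)^2e^{K|Z|^2}$. Where $r>0$, we get from \eqref{levi}
$$e^{-K|Z|^2}\mathcal L_\psi(\xi)\ge2|\partial r(\xi)|^2-(2C+4K|Z|)\,r|\xi||\partial r(\xi)|+(K-2C)r^2|\xi|^2.$$
So for large $K$, the function $\psi$ is plurisubharmonic near $0$. The function $z\mapsto\sum_{\pi(x)=z}\psi(\Phi(x))$ is then plurisubharmonic, and it vanishes on $M$. By the maximum principle on attached discs, it vanishes on one side of $M$, say on $\{\rho<0\}$. Thus $r\circ\Phi\le0$ over this side.

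Choose a representative of $\pi$ that is proper over a ball, with $\pi^{-1}(0)=\{y_0\}$. Since $\Phi$ is nonconstant and $M'$ contains no complex curve, $r\circ\Phi$ vanishes on no open set. Pick $x_1$ with $r(\Phi(x_1))\ne0$ such that the complex line $L$ through $0$ and $\pi(x_1)$ is transversal to $M$ at $0$. A component of $\pi^{-1}(L)$ through $x_1$ is a curve that contains $y_0$, and $r\circ\Phi$ is a nonzero real-analytic function on its normalization. Parametrizing a branch at $y_0$, we obtain a holomorphic disc $x(\tau)$ with $x(0)=y_0$ and an integer $m\ge1$ such that
$$\rho(\pi(x(\tau)))=-\Im\tau^m+O(|\tau|^{2m}),\qquad\phi(\tau):=r(\Phi(x(\tau)))\not\equiv0.$$

Let $\phi_d=|\tau|^d\gamma(\theta)$, with $\theta=\arg\tau$, be the lowest homogeneous part of $\phi$. Suppose that $u(y_0,\bar y_0)=0$. Then \eqref{factor} shows that $d>m$ and that $\Im\tau^m$ divides $\phi_d$. So $\gamma(0)=\gamma(\pi/m)=0$. Also $\gamma\le0$ on $[0,\pi/m]$, by the first paragraph. From \eqref{levi} we get
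$$\Delta\phi\ge-C'(|\phi|+|\nabla\phi|)\ge-C''|\tau|^{d-1}.$$
Hence $\Delta\phi_d\ge0$, that is, $\gamma''+d^2\gamma\ge0$. Integration by parts gives
$$0\le\int_0^{\pi/m}(\gamma''+d^2\gamma)\sin m\theta\,d\theta=(d^2-m^2)\int_0^{\pi/m}\gamma\sin m\theta\,d\theta.$$
Therefore $\gamma=0$ on $[0,\pi/m]$ and $\phi_d\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $q\in M$ and take $\pi,\Phi,q'$ from Proposition~\ref{extension}. Let $h$ be a supporting function of $M'$ at $q'$. Following \cite{HZ}, put
$$h^*(z)=\sum_{\pi(x)=z}h(\Phi(x)),$$
counting multiplicities. This function is holomorphic near $q$, with $h^*(q)=0$ and $\Im h^*\le0$ on $M$. If $z\in M$ and $\Im h^*(z)=0$, then $\Phi=q'$ on $\pi^{-1}(z)$. The nonconstant map $\Phi$ is not constant on the real hypersurface $\pi^{-1}(M)$, so $h^*\not\equiv0$. Together with Lemma~\ref{weak}, this proves (i), and also (ii) for $n=2$.

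Let $M'$ be a hypersurface. It is pseudoconvex by Lemma~\ref{weak}(2), so Lemma~\ref{transversal} applies. Setting $y=x\in\Phi^{-1}(q')$ in \eqref{factor}, we get $\pi(x)\in M$. Thus the complex-analytic germ $\pi(\Phi^{-1}(q'))$ lies in $M$. If $M$ contains no complex curve, this germ is $\{q\}$, and $h^*$ is a supporting function.
\end{proof}

\begin{Rem}
(a) Minimality is needed at all points. Following a construction of the type studied in \cite{KS}, let
$$M=\{(z_1,z_2,te^{i(|z_1|^2+t|z_2|^2)}):|z_1|<1,\ |z_2|<1,\ -1<t<1\}\subset\C^3.$$
The map $(z_1,w^{1/2}z_2,\log w)$ shows that the part $t>0$ is locally equivalent to the sphere. The same map with $-w$ in place of $w$ shows that the part $t<0$ has indefinite Levi form.

(b) Compactness of $M'$ is needed. The map $(z,w,1/z)$ sends the strongly pseudoconvex part of the Kohn--Nirenberg hypersurface onto a closed real-algebraic subset of $\C^3$ that has a supporting function at every point.
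\end{Rem}

\section{Rigid hypersurfaces not embeddable into any compact real-algebraic set}

Let $M=\{(z,w)\in\C^{n-1}\times\C:\Im w=P(z,\bar z)\}$, where $P$ is a real polynomial that is not pluriharmonic. Then $M$ is connected and minimal. A polynomial change of $w$ removes the pluriharmonic terms of $P$. Diagonalizing the remaining coefficient matrix, we get
\begin{equation}\label{model}
M=\{\Im w=P(z,\bar z)\},\qquad P=H(g),\qquad H(\xi)=\sum_{j=1}^s\pm|\xi_j|^2.
\end{equation}
Here $s\ge1$, and the components of $g=(g_1,\dots,g_s)$ are linearly independent polynomials in $z$ vanishing at $0$.

\begin{Thm}\label{rigid}
For $M$ as in \eqref{model}, the following are equivalent:
\begin{enumerate}
\item A nonconstant holomorphic germ sends an open piece of $M$ into a compact real-algebraic subset of some $\C^N$.
\item There are $\delta,C>0$ such that $|P|\ge\delta\|g\|^2-C$ on $\C^{n-1}$.
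\end{enumerate}
\end{Thm}

\begin{Cor}\label{plane}
Let $n=2$, let $d$ be the degree of $P$ in the variable $z$, and let $a$ be the coefficient of $z^d\bar z^d$ in $P$. Then (1) holds if and only if $a\ne0$. It holds with a target that has a supporting function at every point if and only if $a\ne0$ and $M$ has a weak supporting function at every point.
\end{Cor}

\begin{Exa}
(a) Let $P=|z|^{2k}+c\Re(z^l\bar z^{2k-l})$ with $0<l<k$. If $c\ne0$, then $d=2k-l>k$ and $a=0$. So every holomorphic germ sending an open piece of this hypersurface into a compact real-algebraic set is constant. This includes the example of \cite{KN}, as well as the convex hypersurfaces obtained for small $c$. For $c=0$, the map $(z^k,w)$ followed by a Cayley transform sends $M$ into the sphere.

(b) A homogeneous $P$ on $\C$ satisfies (1) only if it is a multiple of $|z|^{2k}$. These are the models of the Thullen domains, which Bedford and Pinchuk \cite{BP} singled out among bounded real-analytic domains in $\C^2$ by their noncompact automorphism groups.

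(c) The closed hypersurface $\Im w=(\Re z)^2+(\Re z)^4$ is convex and everywhere strongly pseudoconvex. Here $d=3$ and $a=0$, so it maps nontrivially into no compact real-algebraic set. In contrast, the closed strongly pseudoconvex examples of \cite{ES} are projectively equivalent to open subsets of compact real-algebraic hypersurfaces.
\end{Exa}

We need a global version of Lemma~\ref{irreducible}.

\begin{Lem}\label{global}
Let $M$ be as in \eqref{model}, and let $Y\to\C^n$ be a finite surjective morphism from an irreducible normal affine variety. Then $\MM_Y$ is irreducible.
\end{Lem}

\begin{proof}
It suffices to check (a), (b) and (c) in the proof of Lemma~\ref{irreducible} for $U=\C^n$. The complexification is $\{w-\omega=2iP(z,\zeta)\}$, so (a) holds with fiber $\C^{n-1}$. Also (c) is clear. If (b) failed, $S_2$ would be a Segre variety, hence a graph over all of $\C^{n-1}$, and all its points would have the same Segre variety $S_1$. Then $P(z,\zeta)-P(z,0)$ would be independent of $z$, and $P$ would be pluriharmonic.
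\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
(2)$\Rightarrow$(1). Let $G\subset\PP^s$ be the closure of $g(\C^{n-1})\subset\C^s$, and let $G_\infty$ be its part at infinity. If $\dim G\ge2$, then $G_\infty$ is connected, being a hyperplane section of an irreducible variety. If $\dim G=1$, then $G$ is parametrized by the restriction of $g$ to a line, so $G_\infty$ is one point. By (2), $H$ has no zero on $G_\infty$, and so it has a constant sign there. Replacing $w$ by $-w$ and changing the constants if necessary, we may assume that $P\ge\delta\|g\|^2-C$.

Let $\widehat G\subset\C\times\C^s$ be the affine cone over $G$. For $(T,Z)\in\widehat G$ we have $H(Z)\ge\delta\|Z\|^2-C|T|^2$. Put
\begin{equation}\label{cayley}
F=\frac{(1,g(z))}{w+i(C+1)},\qquad
M'=\{(T,Z)\in\widehat G:-\Im T=H(Z)+(C+1)|T|^2\}.
\end{equation}
Then $F$ is holomorphic near $M$, nonconstant, and sends $M$ into $M'$. On the real-algebraic set $M'$ we have
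\begin{equation}\label{bounded}
-\Im T\ge\delta\|Z\|^2+|T|^2,
\end{equation}
so $M'$ is compact.

\smallskip
(1)$\Rightarrow$(2). Let $F$ send an open piece of $M$ into $M'$ as in (1). At any point of $M$, a polynomial change of coordinates gives \eqref{normal} with polynomial $\Theta$. So $F$ is algebraic by Lemma~\ref{algebroid}. Moreover $\partial F/\partial w\not\equiv0$, since otherwise $F$ would send an open subset of $\C^n$ into $M'$.

Choose an algebraic hypersurface $S\subset\C^n$ such that $F$ becomes a regular map $\Phi$ on a connected finite unramified covering $\pi\colon Y^\circ\to\C^n\setminus S$. Let $Y$ be an irreducible projective variety containing $Y^\circ$ as an open subset, on which
$$\Phi\colon Y\to\PP^N\qquad\text{and}\qquad f=[1:w:g(z)]\circ\pi\colon Y\to\PP^{s+1}$$
are morphisms. For instance, take the closure of the graph of $(\Phi,f)$ over any projective completion of $Y^\circ$. Let $B$ be the nondegenerate Hermitian form on $\C^{s+2}$ whose value on the vector $(X_0,X_1,\xi)$ is $\Im(X_1\bar X_0)-H(\xi)$. Put
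$$\mathcal Z=\{(x,\bar y)\in Y\times\ov Y:B(f(x),f(y))=0\}.$$

We claim that $\mathcal Z$ is irreducible. Its part in $Y^\circ\times\ov{Y^\circ}$ is the preimage of $\MM$, which is irreducible by Lemma~\ref{global}. Since $\mathcal Z$ has pure codimension one, any other component would be of the form $T\times\ov Y$ or $Y\times\ov T$. For $x\in T$, the point $f(x)$ would then be $B$-orthogonal to all of $f(Y)$. This is impossible, because $f(Y)$ spans $\PP^{s+1}$ and $B$ is nondegenerate. The claim follows.

Suppose that (2) fails. Then there are points $z_j\in\C^{n-1}$ with
\begin{equation}\label{escape}
\|g(z_j)\|\to\infty,\qquad g(z_j)/\|g(z_j)\|\to\xi,\qquad H(\xi)=0.
\end{equation}
By minimality, $M\setminus S$ is connected and dense in $M$. So over each of its points some branch of $F$ sends $M$ into $M'$. After perturbing the $z_j$ without affecting \eqref{escape}, we can choose $x_j\in Y^\circ$ over points $(z_j,w_j)\in M$ such that the branch at $x_j$ sends $M$ into $M'$ and has nonzero $w$-derivative there. Let $C_j\subset Y$ be the irreducible projective curve through $x_j$ lying over the line $\{z_j\}\times\C$. Then $\Phi$ is nonconstant on $C_j$.

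The image $f(C_j)$ lies in the line joining $[0:1:0]$ to $[1:0:g(z_j)]$. By \eqref{escape}, these lines converge to the line $\ell$ joining $[0:1:0]$ to $[0:0:\xi]$. Hence the curves $C_j$ accumulate only on the algebraic set $\Lambda=f^{-1}(\ell)$. The form $B$ vanishes identically on $\ell$, so
\begin{equation}\label{isotropic}
(x,\bar x)\in\mathcal Z\qquad\text{for all }x\in\Lambda.
\end{equation}

Since $M'$ is compact, we may assume that $\Phi(x_j)\to q'\in M'$. Let the polynomial $R$ define $M'$ in a ball $V$ about $q'$. For large $j$, the function $R(\Phi(x),\ov{\Phi(y)})$ vanishes on $\mathcal Z$ near $(x_j,\bar x_j)$. As $\mathcal Z$ is irreducible, it vanishes at every point of $\mathcal Z$ with $\Phi(x),\Phi(y)\in\C^N$. By \eqref{isotropic}, the complex-algebraic set $\Phi(\Lambda)$ satisfies $\Phi(\Lambda)\cap V\subset M'$. Therefore $\Phi(\Lambda)\cap V$ is discrete.

Choose a smaller ball $V_1$ about $q'$ whose boundary misses $\Phi(\Lambda)$. For large $j$ this boundary also misses $\Phi(C_j)$. The set $\Phi(C_j)$ is connected and contains $\Phi(x_j)\in V_1$, so it lies in $V_1\subset\C^N$. Thus $\Phi$ is constant on the compact curve $C_j$, a contradiction.
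\end{proof}

\begin{proof}[Proof of Corollary~\ref{plane}]
The largest degree of the $g_j$ is $d$, and $P/|z|^{2d}\to a$ as $z\to\infty$. So (2) is equivalent to $a\ne0$. The necessity in the second assertion now follows from Theorem~\ref{main}.

For the sufficiency, assume $a>0$. Perform the construction \eqref{cayley} with $g=(z,z^2,\dots,z^d)$ and the Hermitian form $H$ for which $P=H(g)$; nondegeneracy of $H$ was not used there. Then $F$ has a holomorphic left inverse on $\{T\ne0\}$, and $M'=F(M)\cup\{0\}$. By Lemma~\ref{weak}(3), $M'$ has supporting functions at the points of $F(M)$. By \eqref{bounded}, $T$ is a supporting function at $0$.
\end{proof}

\section{Open problems}

For $n\ge3$ and a target that is not a hypersurface, Theorem~\ref{main} produces only weak supporting functions. A positive answer to the following question would extend the last assertion of Corollary~\ref{iff} to all dimensions.

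\medskip
{\bf Question 1:} {\em Let $M\subset\C^n$, $n\ge3$, be a real-analytic hypersurface without complex curves that has a weak supporting function at every point. Must it have a supporting function at every point?}
\medskip

Our arguments use the algebraicity of the target in an essential way. The examples of Burns and Shnider \cite{BS} show that maps into compact real-analytic hypersurfaces need not continue along all paths. They do not, however, settle the embedding problem.

\medskip
{\bf Question 2:} {\em Can an open piece of the Kohn--Nirenberg hypersurface be holomorphically embedded into a compact real-analytic subset of some $\C^N$?}

\end{document}
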